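\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\mon}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Simple factors of Leavitt algebras]{The simple factors of Leavitt algebras and their projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple factor algebras of the Leavitt algebra $L(m,n)$ for $2\le m<n$: they are exactly the finitely generated simple algebras $R$ with $R^m\cong R^n$. A similar description holds for a class of weighted Leavitt path algebras. We then prove that, over a countable field, every countable simple conical monoid is the $\mon$-monoid of a finitely generated simple algebra. Over such a field we obtain the complete list of $\mon$-monoids of the factors, and of the simple factors, of $L(m,n)$. Over an arbitrary field these monoids are realized as retracts. In particular $L(m,n)$ always has a simple factor of Leavitt type $(m,n-m)$, as suspected by Ara.
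\end{abstract}

\maketitle

\section{Introduction}

The Leavitt algebra $L(m,n)$ over a field $K$ is the universal $K$-algebra with an invertible $m\times n$ matrix. For $m<n$ it has Leavitt type $(m,n-m)$, which means that its free modules of ranks $i<j$ are isomorphic exactly when $i\ge m$ and $n-m$ divides $j-i$ \cite{Lea62}. By a theorem of Bergman \cite{Berg}, its monoid $\mon(L(m,n))$ of finitely generated projective modules is $\langle u\mid mu=nu\rangle$. Two graph models for these algebras are available, the weighted graphs of Hazrat \cite{Haz} and the separated graphs of Ara and Goodearl \cite{AG}, and Ara compared them in \cite{Ara}.

The algebra $L(1,n)$ is simple \cite{Lea65}, but for $m\ge2$ the algebra $L(m,n)$ has many ideals. In \cite[Section 5.1]{Ara}, Ara posed the problem of constructing its maximal ideals and understanding the resulting simple rings. He described two such rings, namely $L(1,n-m+1)$, which goes back to \cite{AL}, and $L(1,m-1)\otimes L(1,n-1)$ for $m\ge3$. Both lose the Leavitt type, and he raised the question of whether some simple factor keeps it.

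This is a case of a broader question: which monoids of projective modules can a simple factor of $L(m,n)$ have? Every conical monoid with an order-unit is the $\mon$-monoid of a hereditary algebra \cite{Berg,BD}, and separated graphs give explicit realizations \cite{AG}. These algebras are in general neither simple nor finitely generated. On the other hand, there are embedding theorems that produce finitely generated simple algebras, see for instance \cite{BCM}, but they do not control projective modules.

We settle the broader question over countable fields, and Ara's question over all fields. There are two main results.
\begin{enumerate}
\item For any field and $2\le m<n$, a simple algebra $R$ is a factor of $L(m,n)$ if and only if $R$ is finitely generated and $R^m\cong R^n$ (Corollary \ref{cor:Lmn}).
\item Over a countable field, every countable simple conical monoid, with any choice of order-unit, is the $\mon$-monoid of a finitely generated simple algebra (Theorem \ref{thm:realization}).
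\end{enumerate}
Thus over a countable field the simple factors of $L(m,n)$ realize every countable simple conical monoid with an order-unit $u$ satisfying $mu=nu$. Over an uncountable field we prove (2) in a weaker form, with the given monoid as a retract of the $\mon$-monoid. This is enough to determine the Leavitt type. We do not solve the realization problem for von Neumann regular rings, which was one motivation for \cite{AG}; see \cite{ABCPV} for recent work on that problem.

Section \ref{sect:factors} contains the proof of (1), which works for a class of weighted graphs. In Section \ref{sect:A} we attach an algebra $A(M,u)$ to a monoid $M$, using a bipartite separated graph, and we study homomorphisms that twist its generators by elementary matrices. In Section \ref{sect:R} we let the parameters of these twists range over central simple algebras and pass to a direct limit, which proves (2). Recovering many generators from one element with the help of a commuting central simple algebra is an old device in operator algebras, see \cite{OZ}. Division algebras of growing degree over a countable field, with generation restored at every step, are also used in the recent counterexample to the Kurosh problem \cite{Kur}, although we need no result from there. The applications are in Section \ref{sect:monoids}.

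\section{Simple factors of weighted Leavitt path algebras}\label{sect:factors}

Throughout, $K$ is a field. Algebras and homomorphisms are unital, apart from the graph algebras with infinitely many vertices in Section \ref{sect:A}, which have local units. Involutions play no role. An element is \emph{full} if the ideal it generates is the whole ring. Modules are right modules unless we say otherwise.

\begin{definition}[\cite{Haz}, {\cite[Definition 2.10]{Ara}}]
A \emph{finite weighted graph} $(E,\omega)$ is a finite directed graph with a positive integer $\omega(e)$ assigned to each edge. Let $\omega(v)$ be the largest weight of an edge with source $v$. The algebra $L(E,\omega)$ is generated by orthogonal idempotents $v\in E^0$ with sum $1$ and elements $e_i=s(e)e_ir(e)$ and $e_i^*=r(e)e_i^*s(e)$, for $e\in E^1$ and $1\le i\le\omega(e)$. The relations at a vertex $v$ that is not a sink are
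\[
\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v\quad(1\le i,j\le\omega(v)),\qquad
\sum_i e_i^*f_i=\delta_{ef}r(e)\quad(e,f\in s^{-1}(v)),
\]
where $e_i=e_i^*=0$ for $i>\omega(e)$. The graph is \emph{vertex weighted} if $\omega(e)=\omega(s(e))$ for all $e$.

We call $(E,\omega)$ \emph{expanding} if it has a vertex $v$ such that all edges in $s^{-1}(v)$ have the same weight $m\ge2$, more than $m$ of them are loops, and every vertex can be reached from $v$ by a path.
\end{definition}

For such a vertex $v$, and with $L=L(E,\omega)$, the relations at $v$ say that the matrix $(e_i)$ is an isomorphism $\bigoplus_{e\in s^{-1}(v)}r(e)L\to(vL)^m$ with inverse $(e_i^*)$. The relations at the other vertices do not involve these generators. The graph with one vertex and $n$ loops of weight $m$ gives $L(m,n)$, and it is expanding when $2\le m<n$.

Our aim is to choose this isomorphism, over a given algebra $R$, so that its entries generate $R$. Until the end of Proposition \ref{prop:generation} we fix a nonzero $K$-algebra $R$, an integer $m\ge2$, the module of columns $P=R^m$, and a module $X=R\oplus X'$ with $P\oplus X\cong P$.

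\begin{definition}
A \emph{frame of length $N$} is an isomorphism
\[
\Phi=(\Phi_0,\iota_1,\dots,\iota_N)\colon P\oplus X^N\longrightarrow P .
\]
Let $\pi_1,\dots,\pi_N\colon P\to X$ be the last $N$ components of $\Phi^{-1}$. The \emph{columns} of $\Phi$ are the elements $\xi_j=\iota_j(1,0)\in P$. Its \emph{rows} are the maps $\eta_j\colon P\to R$ given by $\pi_j$ followed by the projection $X\to R$, regarded as $1\times m$ matrices. Thus $\eta_i\xi_j=\delta_{ij}$.

If $U=(T,\iota)$ is a frame of length one, and $T'\in M_m(R)$ is the first component of $U^{-1}$, we write $R_U$ for the $K$-subalgebra generated by the entries of $T$, of $T'$, and of the column and the row of $U$.
\end{definition}

For $g\in GL_m(R)$ the frame $g\Phi$ has columns $g\xi_j$ and rows $\eta_jg^{-1}$. Any frame can be lengthened without changing its existing columns and rows, by decomposing the summand $P$ as $P\oplus X$.

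\begin{lemma}\label{lem:shorten}
For each frame $\Phi$ of length $N\ge1$ there is a frame $U$ of length one such that $R_U$ contains the entries of all columns and rows of $\Phi$.
\end{lemma}

\begin{proof}
Choose an isomorphism $W\colon P\oplus X\to P$, and define $T\colon P\to P$ by
\[
T\iota_j=\iota_{j+1}\quad(j<N),\qquad T(\Phi_0p+\iota_Nx)=\Phi_0W(p,x).
\]
Then $T$ is injective with image $\ker\pi_1$. So $U=(T,\iota_1)$ is a frame with column $\xi_1$ and row $\eta_1$. For $j<N$ we have $\pi_{j+1}U=(\pi_j,0)$, and hence $\pi_{j+1}=\pi_jT'$. Therefore $\xi_j=T^{j-1}\xi_1$ and $\eta_j=\eta_1(T')^{j-1}$ for all $j\le N$.
\end{proof}

The hypothesis $m\ge2$ enters only through the next lemma.

\begin{lemma}\label{lem:nonzero}
There are a frame of length two and a matrix $a\in M_m(K)$ with $\eta_1a\xi_2\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Fix a frame of length two and put $a_i=\eta_ia\xi_i$. If $y\in\ker\eta_1\cap\ker\eta_2$, then changing the frame by $1+y\eta_2$ gives $\eta_1a(\xi_2+y)=0$. So $\eta_1a$ vanishes on $\ker\eta_1=\xi_2R\oplus(\ker\eta_1\cap\ker\eta_2)$, that is, $\eta_1a=a_1\eta_1$. It follows that $a\mapsto a_1$ is a unital homomorphism $M_m(K)\to R$.

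Now change the frame by $1+\xi_1r\eta_2$, where $r\in R$. This gives
\[
0=(\eta_1-r\eta_2)a(\xi_2+\xi_1r)=a_1r-ra_2-r(\eta_2a\xi_1)r .
\]
Interchanging the two copies of $X$ shows that $\eta_2a\xi_1=0$. Hence $a_1r=ra_2$ for all $r$, so $a_1=a_2$ is central. But $M_m(K)$ has no unital homomorphism to a nonzero commutative ring.
\end{proof}

\begin{proposition}\label{prop:generation}
Suppose that $R$ is finitely generated, and that $\eta_1a\xi_2$ is full for some frame of length two and some $a\in M_m(K)$. Then $R_U=R$ for some frame $U$ of length one.
\end{proposition}

\begin{proof}
Let $r_1,\dots,r_k$ generate $R$, and write $\sum_{i=1}^hc_i(\eta_1a\xi_2)d_i=1$. Lengthen the frame to a frame $\Phi$ with additional columns $\xi_{l,i}$ and rows $\eta_{l,i}$, for $0\le l\le k$ and $1\le i\le h$. Put
\[
s=1-\sum_i\eta_{0,i}\,a\,\xi_2d_i,\qquad \eta_i'=\eta_{0,i}+sc_i\eta_1,
\]
so that $\sum_i\eta_i'a\xi_2d_i=1$. For $1\le l\le k$ put
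\[
t_l=r_l-\sum_i\eta_i'\,a\,\xi_{l,i},\qquad \xi_{l,i}'=\xi_{l,i}+\xi_2d_it_l .
\]
Then
\begin{equation}\label{eq:decode}
\sum_i\eta_i'\,a\,\xi_{l,i}'=r_l\qquad(1\le l\le k).
\end{equation}
The matrix
\[
y=\sum_{l\ge1}\sum_i\xi_2d_it_l\,\eta_{l,i}-\sum_i\xi_{0,i}\,sc_i\,\eta_1
\]
has square zero, because each row occurring in it annihilates each column occurring in it. Moreover $(1+y)\xi_{l,i}=\xi'_{l,i}$ for $l\ge1$, and $\eta_{0,i}(1-y)=\eta_i'$. So the $\xi'_{l,i}$ and the $\eta_i'$ are among the columns and rows of the frame $(1+y)\Phi$. By Lemma \ref{lem:shorten} their entries lie in a single algebra $R_U$. Since $a$ has entries in $K$, equation \eqref{eq:decode} gives $R_U=R$.
\end{proof}

\begin{theorem}\label{thm:factors}
Let $(E,\omega)$ be an expanding finite weighted graph. A simple $K$-algebra $R$ is isomorphic to a factor algebra of $L(E,\omega)$ if and only if $R$ is finitely generated and there is a homomorphism $L(E,\omega)\to R$.
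\end{theorem}

\begin{proof}
The conditions are clearly necessary. Assume them, let $\rho\colon L(E,\omega)\to R$ be a homomorphism, and let $v$ be as in the definition of an expanding graph. Since $r(e)=\sum_ie_i^*s(e)e_i$, the idempotent $v$ is full, say $1=\sum_j\alpha_jv\beta_j$. Put $p=\rho(v)$. Each $r\in R$ satisfies
\begin{equation}\label{eq:corner}
r=\sum_{j,k}\rho(\alpha_j)\,r_{jk}\,\rho(\beta_k),\qquad r_{jk}=p\rho(\beta_j)\,r\,\rho(\alpha_k)p\in pRp ,
\end{equation}
and $r\mapsto(r_{jk})$ is multiplicative. So the simple algebra $pRp$ is generated by the elements $p\rho(\alpha_j)p$, $p\rho(\beta_k)p$ and $r_{jk}$, where $r$ runs over $1$ and a finite generating set of $R$.

The functor $Y\mapsto Yp$ is an equivalence from $R$-modules to $pRp$-modules. List $m+1$ loops first among the edges in $s^{-1}(v)$. Under the equivalence, the isomorphisms $\bigoplus_{e\in s^{-1}(v)}\rho(r(e))R\to(pR)^m$ become the frames of length one over $pRp$. Here the first $m$ loops give $P$, the next loop gives the summand $pRp$ of $X$, and the remaining edges give $X'$. One such frame is supplied by $\rho$.

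By Lemma \ref{lem:nonzero}, simplicity and Proposition \ref{prop:generation}, there is a frame $U$ with $(pRp)_U=pRp$. Use $U$ to redefine $\rho$ on the generators $e_i,e_i^*$ with $s(e)=v$. The resulting homomorphism $\rho'$ has $\rho'(v)=p$, and its image contains $pRp$. Formula \eqref{eq:corner}, applied to $\rho'$, shows that $\rho'$ is surjective.
\end{proof}

\begin{corollary}\label{cor:Lmn}
Let $2\le m<n$. The simple factor algebras of $L(m,n)$ are, up to isomorphism, exactly the finitely generated simple $K$-algebras $R$ with $R^m\cong R^n$.
\end{corollary}

\section{The algebra $A(M,u)$}\label{sect:A}

We now turn to the construction of finitely generated simple algebras with prescribed projective modules. All monoids are commutative. A monoid $M$ is \emph{conical} if $v+w=0$ implies $v=w=0$. An element $u$ is an \emph{order-unit} if every element is a summand of a multiple of $u$. A conical monoid is \emph{simple} if it is nonzero and all its nonzero elements are order-units. For a ring $R$, the monoid $\mon(R)$ is conical with order-unit $[R]$, and it is simple if $R$ is simple. The functor $\mon$ commutes with direct limits and is unchanged on passing to a full corner.

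In this section $F$ is a field, tensor products are over $F$, and $M$ is a countable conical monoid with an order-unit $u\ne0$. We write $M^*=M\setminus\{0\}$.

\begin{definition}\label{def:A}
Let $B$ be the $F$-algebra generated by orthogonal idempotents $p_v$, for $v\in M^*$, and elements
\begin{gather*}
\alpha_{v,w}\in p_{v+w}Bp_v,\qquad \beta_{v,w}\in p_{v+w}Bp_w,\\
\alpha_{v,w}^*\in p_vBp_{v+w},\qquad \beta^*_{v,w}\in p_wBp_{v+w},
\end{gather*}
for $v,w\in M^*$, subject to the following relations. The row $U_{v,w}=(\alpha_{v,w},\beta_{v,w})$ and the column $U^*_{v,w}=(\alpha^*_{v,w},\beta^*_{v,w})^t$ satisfy
\[
U_{v,w}U_{v,w}^*=p_{v+w},\qquad U_{v,w}^*U_{v,w}=\diag(p_v,p_w).
\]
Set $A_0=p_uBp_u$, and let $A=A(M,u)$ be the coproduct
\[
A=A_0*_FF\langle z_1,\dots,z_6\rangle .
\]
Let $A^\flat\subseteq A$ be the subalgebra generated by the $z_i$ and by those monomials in $p_uBp_u$ whose factors $\alpha_{v,w},\beta_{v,w},\alpha_{v,w}^*,\beta_{v,w}^*$ are all indexed by pairs of order-units. If $M$ is simple, then $A^\flat=A$.
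\end{definition}

The idempotent $p_v$ is full in $B$ whenever $v$ is an order-unit. So for each $F$-algebra $H$, the assignment $v\mapsto[p_v\otimes1]$ defines a monoid homomorphism
\[
\kappa_H\colon M\longrightarrow\mon(B\otimes H)\cong\mon(A_0\otimes H)\longrightarrow\mon(A\otimes H).
\]
It is natural in $H$ and takes $u$ to $[A\otimes H]$.

We will use Bergman's coproduct theorem \cite[Corollaries 2.6 and 2.8]{BergMod} in the following form: if $R_0$ is a finite product of division rings and is a unital subring of each of the rings $R_\lambda$, then the $\mon$-monoid of the coproduct of the $R_\lambda$ over $R_0$ is the pushout of the monoids $\mon(R_\lambda)$ over $\mon(R_0)$.

\begin{lemma}\label{lem:V}
If $D$ is a division $F$-algebra, then $\kappa_D$ is an isomorphism.
\end{lemma}

\begin{proof}
Consider the bipartite separated graph $(E,C)$ with lower vertices $M^*$ and upper vertices $M^*\times M^*$, defined as follows. The vertex $(v,w)$ emits edges $e,e',f$ with ranges $v,w,v+w$, and these are partitioned as $\{e,e'\}$ and $\{f\}$. Then $B$ is the lower Leavitt path algebra of $(E,C)$, with $\alpha_{v,w}=f^*e$ and $\beta_{v,w}=f^*e'$. It is the full corner of $L(E,C)$ at the lower vertices \cite[Propositions 2.8 and 5.1]{Ara}.

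Write $(E,C)$ as a directed union of finite subgraphs $(E',C')$, each of which contains all the edges emitted by its upper vertices. For $X\in C'$ let $E'_X$ be the graph with vertex set $(E')^0$ and edge set $X$. By its presentation, $L(E',C')\otimes D$ is the coproduct of the rings $L(E'_X)\otimes D$ over $D^{(E')^0}$. Each of these rings is a finite product of matrix rings over $D$. Its $\mon$-monoid is generated by $(E')^0$, with the single relation $s(X)=\sum_{e\in X}r(e)$.

Apply Bergman's theorem, eliminate the upper vertices, and take the direct limit. We find that $\mon(B\otimes D)$ has generators $[p_v]$ and relations $[p_v]+[p_w]=[p_{v+w}]$. Since $M$ is conical, this is a presentation of $M$.

Finally, $A\otimes D$ is the coproduct over $D$ of $A_0\otimes D$ and the principal ideal domains $D[z_i]$. A second application of Bergman's theorem gives $\mon(A_0\otimes D)\cong\mon(A\otimes D)$.
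\end{proof}

\begin{definition}\label{def:twist}
Let $H$ be an $F$-algebra. For each pair $(v,w)$ choose a finite product $g_{v,w}$ of \emph{elementary matrices}
\[
\begin{pmatrix}p_v&h\\0&p_w\end{pmatrix}\quad(h\in p_vBp_w\otimes H),\qquad
\begin{pmatrix}p_v&0\\h&p_w\end{pmatrix}\quad(h\in p_wBp_v\otimes H),
\]
with all but finitely many of these products empty. There is a homomorphism $\theta\colon B\to B\otimes H$ with
\[
\theta(p_v)=p_v\otimes1,\qquad\theta(U_{v,w})=U_{v,w}\,g_{v,w},\qquad\theta(U_{v,w}^*)=g_{v,w}^{-1}U_{v,w}^* .
\]
A \emph{twist over $H$} is a homomorphism $\varphi\colon A\to A_0\otimes H$ that agrees on $A_0$ with some such $\theta$ and sends each $z_i$ into $1\otimes H$.

For a vector space $Y$, the \emph{coefficients} of an element $x\in Y\otimes H$ are the vectors $(\id\otimes f)(x)\in Y$, where $f$ runs over the linear forms on $H$.
\end{definition}

\begin{remark}\label{rem:twists}
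\begin{enumerate}
\item Twists over $H_1$ and $H_2$ are the two components of a twist over $H_1\times H_2$, obtained by concatenating the products of elementary matrices.
\item Every twist $\varphi$ has the form $(\id\otimes\pi)\tilde\varphi$, where $\tilde\varphi$ is a twist over a free algebra $F\langle t_1,\dots,t_r\rangle$ with $\tilde\varphi(z_i)=1\otimes t_i$ for $i\le6$, and $\pi$ is a homomorphism to $H$. To see this, write the finitely many entries $h$ as sums of elementary tensors, and replace each right-hand factor by a new variable. Every coefficient of $\varphi(y)$ is a coefficient of $\tilde\varphi(y)$.
\end{enumerate}
\end{remark}

The next result is the source of simplicity in our construction.

\begin{proposition}\label{prop:twist}
Let $Y$ be a finite-dimensional subspace of $A^\flat$. There is a twist $\varphi$ such that, for every nonzero $y\in Y$, the coefficients of $\varphi(y)$ generate $A_0$ as an ideal.
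\end{proposition}

\begin{proof}
Let $y_1,\dots,y_q$ be a basis of $Y$. For a twist $\varphi$ over $H$, let $J_\varphi$ be the sub-bimodule of $A_0^q$ generated by the coefficients of $(\varphi(y_1),\dots,\varphi(y_q))\in A_0^q\otimes H$. It suffices to find $\varphi$ with $J_\varphi=A_0^q$. Indeed, if $y=\sum\lambda_iy_i\ne0$, then $(a_i)\mapsto\sum\lambda_ia_i$ is a surjective bimodule map $A_0^q\to A_0$ that sends these coefficients to coefficients of $\varphi(y)$.

Suppose that all the $J_\varphi$ are proper. They form a directed family by Remark \ref{rem:twists}(1), so they lie in a common maximal sub-bimodule. The quotient is a simple bimodule, generated by the images of the standard basis vectors, and these images commute with $A_0$. After renumbering, the first image is nonzero, and it identifies the quotient with $A_0/\mathfrak m$ for a maximal ideal $\mathfrak m$. Hence there are central elements $\zeta_1=1,\zeta_2,\dots,\zeta_q$ of $A_0/\mathfrak m$ such that
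\begin{equation}\label{eq:identity}
\sum_i\zeta_i\,\varphi(y_i)=0\quad\text{in }(A_0/\mathfrak m)\otimes H,\quad\text{for every twist }\varphi .
\end{equation}
We will build a twist that violates \eqref{eq:identity}, by making it imitate a finite part of the regular representation of $A$.

Choose a maximal left ideal $\mathfrak n\supseteq\mathfrak m$ of $A_0$, and let $V$ be a simple quotient of the nonzero cyclic left $B$-module $Bp_u/B\mathfrak n$. Then $p_uV$ is nonzero and is annihilated by $\mathfrak m$. For each order-unit $v$ the idempotent $p_v$ is full, so we can choose a nonzero vector $e_v\in p_vV$. Let $\Delta$ be the endomorphism division ring of $V$.

The left $B$-module $N=Bp_u\otimes_{A_0}A$ has $p_uN=A$. Write each $y_i$ as a linear combination of words in the letters $z_j,\alpha_{v,w},\beta_{v,w},\alpha^*_{v,w},\beta^*_{v,w}$, as in the definition of $A^\flat$. Let $\mathcal P$ be the finite set of pairs $(v,w)$ that occur. Let $N_0\subseteq N$ be spanned by the images of $1\in p_uN$ under all final segments of these words, including the empty one. Let $N_1$ be spanned by $N_0$ and its images under all the letters indexed by $\mathcal P$. Then $N_1$ is finite-dimensional, and it is the direct sum of the spaces $p_vN_1$ with $v$ an order-unit.

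Put $H=\End_F(N_1)$ and $W=V\otimes N_1$. Then $W$ is a simple left $B\otimes H$-module with endomorphism ring $\Delta$. Define $j\colon N_1\to W$ by $j(x)=e_v\otimes x$ for $x\in p_vN_1$. This map sends $F$-independent families to $\Delta$-independent families.

Fix $(v,w)\in\mathcal P$ and write $U=U_{v,w}$. Let
\[
G=\{x\in p_vN_1\oplus p_wN_1: Ux\in N_1\},
\]
and let $x_1,\dots,x_\ell$ be a basis of $G$. Since $U$ is injective, $\ell\le\dim N_1$. The tuples $(jx_i)$ and $(U^*jUx_i)$ in $p_vW\oplus p_wW$ are both $\Delta$-independent. Each of $p_vW$ and $p_wW$ has $\Delta$-dimension at least $\dim N_1$. So there are nonzero finite-dimensional $\Delta$-subspaces $W'\subseteq p_vW$ and $W''\subseteq p_wW$ such that $W'\oplus W''$ contains both tuples and has dimension greater than $\ell$.

The block elementary automorphisms of $W'\oplus W''$ generate its elementary group, since an elementary matrix inside one diagonal block is a commutator of two off-diagonal ones. By Gaussian elimination, this group is transitive on independent $\ell$-tuples. By the Jacobson density theorem, every $\Delta$-linear map $W''\to W'$ is the restriction of an element of $p_vBp_w\otimes H$, and likewise in the other direction. Hence there is a product $g=g_{v,w}$ of elementary matrices with $g\,jx=U^*jUx$ for all $x\in G$. Equivalently,
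\begin{equation}\label{eq:imitate}
(Ug)\,jx=jUx\quad\text{and}\quad(g^{-1}U^*)\,jUx=jx\qquad(x\in G).
\end{equation}

Let $\theta$ be the homomorphism defined by these matrices $g_{v,w}$. The space $G$ contains $p_vN_0\oplus p_wN_0$ and $U^*p_{v+w}N_0$. So \eqref{eq:imitate} gives $\theta(c)j(x)=j(cx)$ for all $x\in N_0$ and all letters $c$ indexed by $\mathcal P$. Extend $\theta|_{A_0}$ to a twist by $\varphi(z_i)=1\otimes h_i$, where $h_i\in H$ agrees with left multiplication by $z_i$ on $\{x\in p_uN_1:z_ix\in N_1\}$. Applying the words one letter at a time, we obtain
\[
\varphi(y_i)(e_u\otimes1)=e_u\otimes y_i\qquad(1\le i\le q).
\]
Now \eqref{eq:identity} gives $\sum_i\zeta_ie_u\otimes y_i=0$ in $V\otimes N_1$. This is impossible, since the $y_i$ are linearly independent and $\zeta_1e_u=e_u\ne0$.
\end{proof}

\section{The algebra $R(M,u)$}\label{sect:R}

We will specialize the parameters of a twist in central simple algebras. We use the following consequence of the density theorem several times. If $D$ is a central simple $F$-algebra, of any dimension, then finitely many linearly independent elements of $D$ can be sent to arbitrary elements by a map of the form $x\mapsto\sum_\nu a_\nu xb_\nu$. In particular, the ideal generated by an element of $A\otimes D$ contains $y\otimes1$ for each of its coefficients $y$.

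\begin{notation}\label{not:F}
We choose a field $F\supseteq K$, and some central simple $F$-algebras, in one of two ways.

\emph{The countable case.} If $K$ is countable, let $F$ be a countable extension of $K$ that has central division algebras of every prime degree. Here is one such field. Adjoin to $K$ indeterminates $x_{p,i}$, for $p$ prime and $i\in\Z/p$, and let $\sigma_p$ permute the $x_{p,i}$ cyclically and fix the other indeterminates. Let $F_0$ be the fixed field of all the $\sigma_p$, and let $F^{(p)}$ be the fixed field of all the $\sigma_{p'}$ with $p'\ne p$. Then $F^{(p)}/F_0$ is cyclic of degree $p$. Take $F=F_0(t)$. The cyclic algebra $(F^{(p)}(t)/F,\sigma_p,t)$ is a division algebra, because it is the ring of central quotients of the domain $F^{(p)}[x;\sigma_p]$.

\emph{The uncountable case.} If $K$ is uncountable, let $F=K$. Choose $q\in K^\times$ that is not a root of unity, and let $\mathcal T=K\langle a^{\pm1},b^{\pm1}\rangle/(ba-qab)$ be the quantum torus. It is central simple. Its tensor powers are iterated skew Laurent polynomial rings, and so they are Noetherian domains.
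\end{notation}

\begin{lemma}\label{lem:generic}
Let $s\ge6$ and $e\ge1$. In the countable case let $D$ be a central division $F$-algebra of sufficiently large finite degree, and in the uncountable case let $D=\mathcal T$. There are $d_1,\dots,d_s\in D$ and $c\in F^\times$ with the following properties, where $\mathcal O$ is the $K$-subalgebra generated by $d_1,\dots,d_5$.
\begin{enumerate}
\item The words of length at most $e$ in $d_1,\dots,d_s$ are linearly independent over $F$.
\item $F\mathcal O=D$.
\item For each $i$ there is a map $x\mapsto\sum_\nu a_\nu xb_\nu$, with $a_\nu,b_\nu\in\mathcal O$, that sends $d_i$ to $c$ and all other $d_j$ to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an $s$-tuple in a finite-dimensional algebra \emph{good} if it satisfies (1) and its first two entries generate the algebra. Both conditions are Zariski open. Let $N\ge1+s+\dots+s^e$. Each condition can be satisfied by $N\times N$ matrices; for the first, use the regular representation of the truncated free algebra. Hence good tuples of $N\times N$ matrices exist over every infinite field.

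In the countable case, let $D$ have degree $N$. Good tuples exist over a splitting field, and $F$ is infinite, so they exist in $D^s$. Let $d_1,d_2$ be the first two entries of one of them, and let $\mathcal O'$ be the $K$-algebra they generate. Then $F\mathcal O'=D$, so the centre $Z$ of $\mathcal O'$ lies in $F$. The ring $\mathcal O'$ is a domain with a polynomial identity. By Posner's theorem \cite[Theorem 1.7.9]{Row}, its ring of central quotients is a finite-dimensional central division algebra over the field of fractions of $Z$. This division algebra is not commutative, so $Z$ is infinite by Wedderburn's theorem.

Since $\mathcal O'$ contains the $Z$-span of an $F$-basis of $D$, it is Zariski dense in $D$. We can therefore complete $d_1,d_2$ to a good tuple with $d_3,\dots,d_s\in\mathcal O'$. Then $\mathcal O=\mathcal O'$, and (1) and (2) hold. Maps as in (3), with $c=1$, exist over the ring of central quotients of $\mathcal O$. Clearing denominators gives (3) for some nonzero $c\in Z$.

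In the uncountable case, $D$ acts on $K[a^{\pm1}]$ with $b\cdot a^i=q^ia^i$. This module is simple, and its endomorphism ring is $K$. Fix an $N$-dimensional subspace and a good tuple of endomorphisms of it. By the density theorem, the first two entries of the tuple are the restrictions of elements $d_1,d_2\in D$. The other entries are then the restrictions of elements $w_3,\dots,w_s$ of the algebra generated by $d_1,d_2$. Put
\[
d_3=w_3+\varepsilon a,\qquad d_4=w_4+\varepsilon b,\qquad d_5=w_5+\varepsilon(ab)^{-1},\qquad d_i=w_i\quad(i>5).
\]
Condition (1) holds for $\varepsilon=0$, and hence for all but finitely many $\varepsilon\in K$. Choose such an $\varepsilon\ne0$. Then $\mathcal O$ contains $a$, $b$ and $(ab)^{-1}$, so $\mathcal O=D$, and (3) holds with $c=1$.
\end{proof}

From now on $A=A(M,u)$ is formed over the field $F$ of Notation \ref{not:F}. The next proposition provides the connecting maps of our direct limit.

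\begin{proposition}\label{prop:step}
Let $Y$ be a finite-dimensional subspace of $A$, and let $f\in F$. Let $D$ be a central division $F$-algebra of sufficiently large finite degree in the countable case, and let $D=\mathcal T$ in the uncountable case. There is an $F$-algebra homomorphism $\psi\colon A\to A\otimes D$ with the following properties, where $\mathcal A$ is the $K$-subalgebra generated by $\psi(z_1),\dots,\psi(z_6)$.
\begin{enumerate}[\rm(a)]
\item $\mon(\psi\otimes\id_H)\circ\kappa_H=\kappa_{D\otimes H}$ for every $F$-algebra $H$.
\item $\psi(y)$ is full for every nonzero $y\in Y\cap A^\flat$.
\item $\mathcal A$ contains $f$ and all the $z_i\otimes1$, and $F\mathcal A$ contains $1\otimes D$ and $\psi(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:twist} to $Y\cap A^\flat$. By Remark \ref{rem:twists}(2), we may take the resulting twist $\varphi$ to be over $F\langle t_1,\dots,t_r\rangle$, with $\varphi(z_i)=1\otimes t_i$. Choose a finite set $\Sigma\subseteq A_0$ such that $Y$ lies in the $F$-algebra generated by $\Sigma$ and the $z_i$. Let $x_{r+1},\dots,x_s$ be a list of elements of $A$ that contains $z_1,\dots,z_6$, the scalar $f$, and a spanning set for the coefficients of the elements of $\varphi(\Sigma)$.

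Let $\varphi'\colon A\to A\otimes F\langle t_1,\dots,t_s\rangle$ agree with $\varphi$ on $A_0$ and on $z_1,\dots,z_5$, and let
\[
\varphi'(z_6)=1\otimes t_6+\sum_{i>r}x_i\otimes t_i .
\]
Setting $t_i=0$ for $i>r$ turns $\varphi'$ into $\varphi$. Hence the coefficients of $\varphi'(y)$ generate $A$ as an ideal, for every nonzero $y\in Y\cap A^\flat$.

Let $e\ge1$ bound the degrees in the $t_i$ of the elements of $\varphi'(Y)$. The numbers $s$ and $e$ do not depend on $D$, so Lemma \ref{lem:generic} provides $d_1,\dots,d_s$ and $c$. Define $\pi\colon F\langle t_1,\dots,t_s\rangle\to D$ by $\pi(t_i)=d_i$ for $i\le r$ and $\pi(t_i)=c^{-1}d_i$ for $i>r$. Set $\psi=(\id\otimes\pi)\varphi'$.

The restriction of $\psi$ to $A_0$ extends to a homomorphism $B\to B\otimes D$ with $p_v\mapsto p_v\otimes1$. This gives (a).

The map $\pi$ is injective on polynomials of degree at most $e$. So $\psi(y)$ and $\varphi'(y)$ have the same coefficients for $y\in Y$. Since $D$ is central simple, (b) follows.

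Finally, $\mathcal A$ contains $1\otimes\mathcal O$ and the element
\[
\psi(z_6)=1\otimes d_6+\sum_{i>r}c^{-1}x_i\otimes d_i .
\]
By Lemma \ref{lem:generic}(3) it contains every $x_i\otimes1$. By Lemma \ref{lem:generic}(2), $F\mathcal A$ contains $1\otimes D$. It therefore contains $\psi(\Sigma)$, and hence $\psi(Y)$. This proves (c).
\end{proof}

\begin{definition}\label{def:R}
Let $f_0,f_1,\dots$ enumerate $F$ in the countable case, and let all $f_k$ be $1$ in the uncountable case. We define central simple $F$-algebras $H_k$ and a direct system of algebras $S_k=A\otimes H_k$, starting with $H_0=F$. Each $S_k$ has countable dimension over $F$, and we fix a sequence spanning it as soon as it is defined.

Suppose that $S_0,\dots,S_k$ have been constructed. Choose a finite-dimensional subspace $Y_k\subseteq A$ such that $Y_k\otimes H_k$ contains the images in $S_k$ of the first $k$ terms of each of the sequences fixed so far. Note that $Y_0$ is arbitrary. Apply Proposition \ref{prop:step} to $Y_k$ and $f_k$ to obtain $\psi_k\colon A\to A\otimes D_k$. In the countable case, take the degree of $D_k$ to be a prime that has not been used before. Put $H_{k+1}=D_k\otimes H_k$, and let the map $S_k\to S_{k+1}$ be $\psi_k\otimes\id$. We set
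\[
R(M,u)=\varinjlim S_k .
\]
The notation suppresses the choices made.
\end{definition}

\begin{theorem}\label{thm:realization}
Let $K$ be a field, let $M$ be a countable conical monoid with an order-unit $u\ne0$, and let $R=R(M,u)$.
\begin{enumerate}
\item $R$ is finitely generated as a $K$-algebra.
\item If $M$ is simple, then $R$ is simple.
\item There is a monoid homomorphism $\kappa\colon M\to\mon(R)$ with $\kappa(u)=[R]$ that has a left inverse. If $K$ is countable, then $\kappa$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By construction, every element of $R$ is the image of an element of $Y_k\otimes H_k$ for some $k$.

(1) Let $R_0$ be the $K$-subalgebra of $R$ generated by the images of $z_1,\dots,z_6\in S_0$. By Proposition \ref{prop:step}(c) and induction, $R_0$ contains the images of the elements $z_i\otimes1\in S_k$, and the scalars $f_k$, for all $k$. In particular $R_0$ is an $F$-algebra. By the same statement it contains the images of all the algebras $D_k$, hence of all $1\otimes H_k$, and the images of all $Y_k\otimes1\subseteq S_k$. Therefore $R_0=R$.

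(2) The ring $R$ is nonzero, being a direct limit of nonzero rings. A nonzero element of $R$ comes from a nonzero $x\in Y_k\otimes H_k$. Since $H_k$ is central simple, the ideal generated by $x$ contains $y\otimes1$ for some nonzero $y\in Y_k$. We have $A^\flat=A$, so $y\otimes1$ becomes full in $S_{k+1}$ by Proposition \ref{prop:step}(b).

(3) By Proposition \ref{prop:step}(a), the maps $\kappa_{H_k}$ are compatible, and they define $\kappa$. In the countable case, $H_k$ is a tensor product of central division algebras of pairwise coprime degrees, so it is a division algebra. By Lemma \ref{lem:V} every $\kappa_{H_k}$ is an isomorphism, and so is $\kappa$.

In the uncountable case, let $Q_k$ be the division ring of fractions of the Noetherian domain $H_k$. Then $Q_k$ embeds in $Q_{k+1}$ and commutes there with $D_k$. The connecting maps therefore extend to maps
\[
A\otimes Q_k\xrightarrow{\ \psi_k\otimes\id\ }A\otimes D_k\otimes Q_k\longrightarrow A\otimes Q_{k+1}.
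\]
By Lemma \ref{lem:V} and Proposition \ref{prop:step}(a), the composite
\[
M\xrightarrow{\ \kappa\ }\mon(R)\longrightarrow\mon\bigl(\varinjlim A\otimes Q_k\bigr)
\]
is an isomorphism. Hence $\kappa$ has a left inverse.
\end{proof}

\section{The $\mon$-monoids of factor algebras}\label{sect:monoids}

We now combine Theorems \ref{thm:factors} and \ref{thm:realization}. We say that an algebra $R$ \emph{realizes} a pair $(M,u)$ if there is an isomorphism $M\cong\mon(R)$ taking $u$ to $[R]$.

\begin{theorem}\label{thm:weighted}
Let $K$ be a countable field, let $(E,\omega)$ be an expanding finite vertex weighted graph, and let $u$ be an element of a monoid $M$. The following are equivalent.
\begin{enumerate}
\item Some simple factor algebra of $L(E,\omega)$ realizes $(M,u)$.
\item $M$ is countable, conical and simple, $u\ne0$, and there are elements $a_v\in M$, for $v\in E^0$, with
\[
\sum_{v\in E^0}a_v=u,\qquad\omega(v)a_v=\sum_{e\in s^{-1}(v)}a_{r(e)}\quad\text{whenever $v$ is not a sink}.
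\]
\end{enumerate}
If $K$ is any field and (2) holds, then $L(E,\omega)$ has a simple factor $R$ such that $M$ is a retract of $\mon(R)$, with $u$ corresponding to $[R]$.
\end{theorem}

\begin{proof}
If (1) holds, the factor is a countable simple ring, and the classes of the images of the vertices serve as the $a_v$.

Assume (2), and let $R=R(M,u)$ and $\kappa$ be as in Theorem \ref{thm:realization}. Since $\sum_v\kappa(a_v)=[R]$, there are orthogonal idempotents $p_v\in R$ with sum $1$ and $[p_vR]=\kappa(a_v)$. For each vertex $v$ that is not a sink, choose an isomorphism $\bigoplus_{e\in s^{-1}(v)}p_{r(e)}R\to(p_vR)^{\omega(v)}$. These data define a homomorphism $L(E,\omega)\to R$. The algebra $R$ is simple and finitely generated, so it is a factor of $L(E,\omega)$ by Theorem \ref{thm:factors}. Now apply Theorem \ref{thm:realization}(3).
\end{proof}

For the Leavitt algebras we can treat all factors, simple or not.

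\begin{theorem}\label{thm:allfactors}
Let $K$ be a countable field and let $2\le m<n$. A pair $(M,u)$ is realized by a nonzero factor algebra of $L(m,n)$ if and only if $M$ is a countable conical monoid and $u$ is a nonzero order-unit with $mu=nu$. It is realized by a simple factor algebra if and only if, in addition, $M$ is simple.

Over an arbitrary field, the same conditions give a factor $R$, simple if $M$ is simple, such that $M$ is a retract of $\mon(R)$ with $u$ corresponding to $[R]$.
\end{theorem}

\begin{proof}
Only sufficiency needs an argument. Define rows over $B$ by $\Theta_1=p_u$ and $\Theta_{k+1}=U_{ku,u}\diag(\Theta_k,p_u)$. Then $\Theta_k$ is an isomorphism $(p_uB)^k\to p_{ku}B$. Since $mu=nu$, and all positive multiples of $u$ are order-units, $\Theta_m^{-1}\Theta_n$ is an invertible $m\times n$ matrix over $A^\flat$. Also $A^\flat\ne0$, by Lemma \ref{lem:V}.

Apply Lemma \ref{lem:nonzero} to the $K$-algebra $A^\flat$, with $X$ free of rank $n-m$. It gives a frame and a matrix $a\in M_m(K)$ with $y=\eta_1a\xi_2\ne0$. Construct $R=R(M,u)$ with $Y_0=Fy$. By Proposition \ref{prop:step}(b), the image of $y$ in $R$ is full. Since $R$ is finitely generated, Proposition \ref{prop:generation} shows that $R$ is generated by the entries of an invertible $m\times n$ matrix and of its inverse. Thus $R$ is a factor of $L(m,n)$, and the remaining assertions follow from Theorem \ref{thm:realization}.
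\end{proof}

\subsection{Remarks on the maximal ideals of $L(m,n)$}

In this subsection $2\le m<n$. Our first example answers the question in \cite[Section 5.1]{Ara}.

\begin{example}\label{exam:type}
Over any field, $L(m,n)$ has a maximal ideal $\mathfrak m$ such that $L(m,n)/\mathfrak m$ has Leavitt type $(m,n-m)$. Over a countable field, $\mathfrak m$ can be chosen so that
\[
\mon(L(m,n))\longrightarrow\mon(L(m,n)/\mathfrak m)
\]
is an isomorphism. In that case all finitely generated projective $L(m,n)/\mathfrak m$-modules are free.
\end{example}

\begin{proof}
Apply Theorem \ref{thm:allfactors} to the simple conical monoid $C=\langle u\mid mu=nu\rangle$. The Leavitt type of a ring $R$ depends only on the submonoid of $\mon(R)$ generated by $[R]$, and here this submonoid is isomorphic to $C$.
\end{proof}

\begin{example}
Let $K$ be countable. For every countable abelian group $G$, the algebra $L(m,n)$ has a simple factor $R$ of Leavitt type $(m,n-m)$ with $K_0(R)\cong\Z/(n-m)\oplus G$. In particular it has $2^{\aleph_0}$ simple factors of this type, no two of which are Morita equivalent.
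\end{example}

\begin{proof}
With $C$ as above, adjoin a zero to the semigroup $(C\setminus\{0\})\times G$. The result is a countable simple conical monoid with Grothendieck group $\Z/(n-m)\oplus G$, and the order-unit $(u,0)$ generates a copy of $C$. Apply Theorem \ref{thm:allfactors}. For the last statement, let $G$ run over the subgroups of $\mathbb Q$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{cor:Lmn} fails for $m=1$, since $L(1,n)$ is its own only nonzero factor. For $m\ge2$, by contrast, the simple factors satisfy no restrictions other than the two obvious ones.
\item We do not know whether the retracts in Theorems \ref{thm:weighted} and \ref{thm:allfactors} can be replaced by isomorphisms over $\mathbb C$. We also make no claim that the maximal ideals constructed here are invariant under the standard involution of $L(m,n)$.
\end{enumerate}
\end{remark}

\end{document}
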